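# Connected components of Brill–Noether varieties with imposed ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osserman proved that the space of linear series with imposed ramification at two points is connected if it has the expected dimension and an invariant $\widehat\rho$ is positive. We remove the dimension hypothesis and allow any number of marked points, in any characteristic. When $\widehat\rho=0$, we bound the number of connected components on every curve by an explicit Schubert number. For general pointed curves in characteristic zero, we show that this bound is attained and that the space is always reduced. This gives a necessary and sufficient criterion for connectedness.

## 1. Introduction

We work over an algebraically closed field, and "connected" includes "nonempty". Let $X$ be a smooth projective curve of genus $g$ with distinct points $P_1,\dots,P_n$, where $n\ge1$. Fix $r,d$ and sequences $a=(a^1,\dots,a^n)$ with $0\le a^i_0<\dots<a^i_r\le d$. Let $G(a)$ be the scheme of linear series of rank $r$ and degree $d$ with vanishing sequence at least $a^i$ at $P_i$. Its expected dimension is
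$$\rho(a)=g-(r+1)(g-d+r)-\sum_{i,j}(a^i_j-j).$$

### Previous results

Without imposed ramification, Fulton and Lazarsfeld [FL1] proved connectedness on every curve when $\rho\ge1$.

For $n=2$, set
$$\widehat\rho=g-\sum_j\max\bigl(0,\;a^1_j+a^2_{r-j}-(d-g)\bigr).\tag{1.1}$$
Osserman [O1] proved that $G(a)$ is reduced on a general curve. He also proved that it is connected if $\widehat\rho\ge1$ and it has pure dimension $\rho$. Chan, Osserman and Pflueger [COP] proved that on a general twice-marked curve in characteristic zero, $G(a)$ is normal, and hence irreducible if $\widehat\rho\ge 1$. Finer twice-marked loci are treated by Pflueger [Pf] on general curves and by Aggarwal [Ag] on general totally ramified covers.

For arbitrary $n$, on a general pointed curve in characteristic zero, the following are known.

* **(K1)** $G(a)$ is empty or of pure dimension $\rho(a)$ [EH, Theorem 4.5].
* **(K2)** If $\rho(a)=0$, then $G(a)$ is reduced. This is due to Mukhin, Tarasov and Varchenko [MTV] in genus $0$, and to Osserman's reduction [O2] in higher genus; see [O1, Remark 3.6].

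For $n\le2$, both statements hold in every characteristic [O1, Theorems 1.1 and 1.2].

### The new result

A sequence $b=(b_0<\dots<b_{k-1})$ in $\{0,\dots,m\}$ determines the partition with parts $b_t-t$, and hence a Schubert class $\sigma_b$ on $\mathrm{Gr}(k,m+1)$.

Let $I=(I_1,\dots,I_n)$ be a tuple of $k$-element subsets of $\{0,\dots,r\}$, where $0\le k\le r+1$. We call $I$ a *Horn tuple of size $k$* if $\sigma_{I_1}\cdots\sigma_{I_n}\ne0$ on $\mathrm{Gr}(k,r+1)$. Let $a|_I$ be the tuple of subsequences $(a^i_j)_{j\in I_i}$. It prescribes ramification for series of rank $k-1$ and degree $d$. For $k=0$ we set $G(a|_I)=\mathrm{Pic}^d(X)$ and $\rho(a|_I)=g$. Define
$$\widehat\rho=\min\{\rho(a|_I): I\text{ is a Horn tuple}\}.$$
We show in §4 that among the Horn tuples attaining this minimum there is a unique one $J$ of largest size. We call it the *core*. If $\widehat\rho=0$ and $J$ has size $k\geq 1$, put
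$$N=\int_{\mathrm{Gr}(k,d+1)}\kappa^{\,g}\prod_{i=1}^n\sigma_{a^i|_{J_i}},$$
where $\kappa$ is the Schubert class of the partition $(1^{k-1})$. If $k=0$, put $N=1$.

**Theorem A.** *Let $(X,P_1,\dots,P_n)$ be any smooth pointed curve, in any characteristic.*

1. *There is a natural bijection between the connected components of $G(a)$ and those of $G(a|_J)$.*
2. *If $\widehat\rho\ge1$, then $G(a)$ is connected. More generally, so is the preimage in $G(a)$ of any irreducible closed subvariety of $\mathrm{Pic}^d(X)$ of codimension less than $\widehat\rho$.*
3. *If $\widehat\rho=0$, then $G(a)$ is nonempty and has at most $N$ connected components.*
4. *Suppose that the pointed curve is general, and that the characteristic is zero or $n\le2$. Then $G(a)$ is reduced. It is empty if $\widehat\rho<0$, and it has exactly $N$ connected components if $\widehat\rho=0$.*

Thus, in characteristic zero or for $n\le 2$, the following are equivalent:

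* $G(a)$ is connected on a general pointed curve;
* $G(a)$ is connected on every smooth pointed curve;
* either $\widehat\rho\ge1$, or $\widehat\rho=0$ and $N=1$.

Normality and irreducibility for $n\ge3$ are not addressed here.

**Comparison with (1.1).** For $n=2$, the tuple $(I_1,I_2)$ is Horn exactly when $I_2\le r-I_1$ term by term, both sets being listed in increasing order. So the minimum is attained with $I_2=r-I_1$, and then
$$\rho(a|_I)=g-\sum_{j\in I_1}\bigl(a^1_j+a^2_{r-j}-(d-g)\bigr).$$
Hence our $\widehat\rho$ equals (1.1), and $J_1=\{j:a^1_j+a^2_{r-j}\ge d-g\}$. Part (2) therefore removes the dimension hypothesis from Osserman's theorem. Part (4) solves the counting problem of [O1, Remark 4.6].

**Example.** In [O1, Example 4.4] one has $g=r=2$, $d=6$, $a^1=(0,2,3)$ and $a^2=(0,3,5)$. Here $\widehat\rho=0$ and $a|_J=((0,2),(3,5))$. We get $N=2$, the number of components found there.

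### Method

Section 2 proves a connectedness theorem for arbitrary cones in ample vector bundles. It combines the affine-complement idea of [FL1] with the Fourier transform, in the spirit of [Br].

Section 3 proves a connectedness theorem for quiver Grassmannians. It uses Schofield's theory [Sc] and a purity argument of the kind used for Fano schemes in [DM]. Section 4 applies this to a star-shaped quiver. The links between quivers, subspaces and Horn inequalities used there come from [DW] and [Be]. Section 5 proves Theorem A.

We often use Zariski's connectedness theorem [EGA III, §4.3] in the following form.

**(Z)** A proper morphism of integral noetherian schemes, with normal target and geometrically connected generic fibre, has geometrically connected fibres.

## 2. Cones in ample vector bundles

**Theorem B.** *Let $H$ be an ample vector bundle of rank $h\ge1$ on a projective variety $W$. Let $f:Z\to H$ be a proper morphism from a normal irreducible variety to the total space, with $\dim f(Z)>h$. For a section $s$ of $H$, put $Z_s=f^{-1}(s(W))$. Then $Z_s$ and $Z_0$ have the same number of connected components.*

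*Proof.* The hypotheses and the two numbers of components are constructible in families [EGA IV, §9]. By spreading out, we may assume that the ground field is $\overline{\mathbb F}_p$.

We use the Fourier–Deligne transform $\mathcal F$ for $\overline{\mathbb Q}_\ell$-sheaves on a vector bundle of rank $h$, defined by the kernel $\mathcal L_\psi(\langle\,,\rangle)[h]$. It is an equivalence and is exact for the perverse $t$-structure [La, 1.2.2.1 and 1.3.2.3].

Let $Z\to Y\xrightarrow{\varphi}H$ be the Stein factorization. Then $Y$ is normal and irreducible of dimension $m\ge h+1$, and $\pi_0(Z_s)=\pi_0(Y_s)$ for every section $s$. The complex $\mathrm{IC}_Y$ has no cohomology sheaves below degree $-m$. Since $Y$ is normal, its cohomology sheaf in degree $-m$ is $\overline{\mathbb Q}_\ell$. Since $\varphi$ is finite, $\mathcal K=\varphi_*\mathrm{IC}_Y$ is perverse. So $\mathcal K=\mathcal F(\mathcal P)$ for a perverse sheaf $\mathcal P$ on $H^*$.

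Define $\gamma:\mathbb A^1\times W\to H$ by $\gamma(t,w)=ts(w)$, and put $\mathcal M=R\,\mathrm{pr}_{1*}\gamma^*\mathcal K$. Proper base change gives
$$\mathcal H^{-m}(\mathcal M)_t=H^0(Y_{ts},\overline{\mathbb Q}_\ell).$$
It therefore suffices to show that $\mathcal H^{-m}(\mathcal M)$ is a constant sheaf.

Let $u:H^*\to\mathbb A^1$ be pairing with $s$. Base change and the projection formula give
$$\mathcal M\cong\mathcal F_{\mathbb A^1}(Ru_!\mathcal P)[h-1].$$
The fibre $u^{-1}(1)$ is the nonvanishing locus of $s$, viewed as a section of $\mathcal O(1)$ on the bundle of lines in $H^*$. It is affine because $H$ is ample. Hence $u^{-1}(\mathbb G_m)\cong\mathbb G_m\times u^{-1}(1)$ is affine.

By Artin vanishing [BBD, 4.1.2], ${}^p\mathcal H^i(Ru_!\mathcal P)$ is supported at $0$ for $i<0$. The Fourier transform of a perverse sheaf supported at $0$ is a constant sheaf placed in degree $-1$. So ${}^p\mathcal H^i(\mathcal M)$ has this form for $i\le-h$, and ${}^p\tau_{\le-h}\mathcal M$ has constant cohomology sheaves.

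On a curve, ${}^p\tau_{\ge1-h}\mathcal M$ has cohomology sheaves only in degrees $\ge-h$. Therefore $\mathcal H^j(\mathcal M)$ is constant for all $j\le-h-1$, and in particular for $j=-m$. ∎

## 3. Connectedness of quiver Grassmannians

In this section we work over $\mathbb C$, with a finite quiver without oriented cycles.

### Preliminaries

Let $R_\mu$ be the vector space of representations of dimension vector $\mu$, with its action of $GL_\mu$. The Euler form is
$$\langle\alpha,\beta\rangle=\sum_x\alpha(x)\beta(x)-\sum_{x\to y}\alpha(x)\beta(y).$$
Inside this form, a representation stands for its dimension vector. We have $\langle A,B\rangle=\dim\mathrm{Hom}(A,B)-\dim\mathrm{Ext}(A,B)$, where $\mathrm{Ext}=\mathrm{Ext}^1$. Higher Ext groups vanish, so the vanishing of $\mathrm{Ext}(A,B)$ passes to subrepresentations of $A$ and to quotients of $B$.

Write $\mu=\alpha+\beta$. Let $\mathcal X_\alpha$ be the variety of pairs $(M,A)$ with $M\in R_\mu$ and $A\subset M$ a subrepresentation of dimension $\alpha$. The projection $\pi_\alpha:\mathcal X_\alpha\to R_\mu$ is projective, with fibres $\mathrm{Gr}_\alpha(M)$. Similarly, let $\mathcal X_{\tau,\alpha}$ parametrize chains $T\subset A\subset M$ with $\dim T=\tau$.

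These varieties are vector bundles over products of flag varieties, and the fibres are spaces of block triangular representations. So they are smooth and irreducible, and at a general point the successive quotients form a general tuple of representations. Their dimensions are
$$\dim\mathcal X_\alpha=\dim R_\mu+\langle\alpha,\beta\rangle,\qquad \dim\mathcal X_{\tau,\alpha}=\dim\mathcal X_\alpha+\langle\tau,\alpha-\tau\rangle.\tag{3.1}$$

We use two facts from [Sc, §3 and Theorem 5.4].

* **(S1)** The image of $d\pi_\alpha$ at $(M,A)$ is the sum of the tangent space to the orbit of $M$ and the space of representations preserving $A$. Its cokernel is $\mathrm{Ext}(A,M/A)$.
* **(S2)** For a general pair $(A,B)\in R_\alpha\times R_\beta$, we have $\dim\mathrm{Ext}(A,B)=-\min_{A'\subset A}\langle A',\beta\rangle$.

Call $M$ *unobstructed* if $\mathrm{Ext}(A,M/A)=0$ for all $A\subset M$. By (S1) and generic smoothness, this is a dense open condition.

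Let $\mathrm{Ann}(M,A)\subset R_\mu^*$ be the annihilator of the image of $d\pi_\alpha$. By the trace pairing, an element $\xi\in R_\mu^*$ is a collection of maps $\xi_e:M_y\to M_x$, one for each arrow $e:x\to y$. By (S1), $\xi\in\mathrm{Ann}(M,A)$ if and only if $\xi$ kills the tangent space to the orbit of $M$ and
$$\operatorname{im}\xi_e\subset A_x,\qquad \xi_e(A_y)=0\qquad\text{for all }e:x\to y.\tag{3.2}$$

Call $A$ *$\beta$-positive* if $\langle A',\beta\rangle>0$ for every nonzero subrepresentation $A'$. Call $B$ *$\alpha$-copositive* if $\langle\alpha,B''\rangle>0$ for every nonzero quotient $B''$. Both conditions are open.

The subrepresentations of $A$ that minimize $\langle\,\cdot\,,\beta\rangle$ are closed under sums, because $\dim(A'+A'')+\dim(A'\cap A'')=\dim A'+\dim A''$. Let $T_\beta(A)$ be the largest one. It is the only subrepresentation of $A$ with its dimension vector. Also $\langle T_\beta(A),\beta\rangle\le0$, and $A/T_\beta(A)$ is $\beta$-positive.

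**Lemma 3.1.** *If $A$ is $(\dim B)$-positive and $\mathrm{Ext}(B,C)=0$, then $\mathrm{Ext}(A,C)=0$.*

*Proof.* Every nonzero subrepresentation of $A$ has a nonzero map to $B$. Taking successive kernels, we filter $A$ with quotients that embed in $B$. Each of these quotients has $\mathrm{Ext}(\,\cdot\,,C)=0$. ∎

### The connectedness criterion

**Theorem 3.2.** *If a general representation of dimension $\alpha$ is $\beta$-positive, then $\mathrm{Gr}_\alpha(M)$ is connected for every $M$ of dimension $\alpha+\beta$.*

*Proof.* By (S1) and (S2), $\pi_\alpha$ is surjective. By (Z), it suffices to treat general $M$.

**Case 1: a general representation of dimension $\beta$ is $\alpha$-copositive.**

Suppose that the general fibre is disconnected. In the Stein factorization $\mathcal X_\alpha\to Y\to R_\mu$, the variety $Y$ is normal and irreducible, of degree at least $2$ over an affine space. By simple connectedness and purity of the branch locus, this cover is ramified along a prime divisor $\Delta'\subset Y$.

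Let $\Delta\subset R_\mu$ be the image of $\Delta'$, with reduced equation $\delta$. Let $D\subset\mathcal X_\alpha$ be a prime divisor dominating $\Delta'$. At a smooth point $z$ of $Y$ lying on $\Delta'$, we have $\delta\in\mathfrak m_z^2$. So if $(M,A)\in D$ is general and $\Phi$ is the fibre of $\mathcal X_\alpha\to Y$ through it, then
$$0\ne d\delta_M\in\mathrm{Ann}(M,A')\ \text{ for all }A'\in\Phi,\qquad\dim\Phi\ge\langle\alpha,\beta\rangle.\tag{3.3}$$

The locus in $\mathcal X_\alpha$ where both $A$ and $B=M/A$ are obstructed has codimension at least $2$. The hypotheses of Case 1 are preserved by passing to dual representations of the opposite quiver. We may therefore assume that $B$ is unobstructed at a general point of $D$.

*Step 1. At a general point of $D$, the representation $A$ is $\beta$-positive.*

Otherwise $T=T_\beta(A)$ has a fixed nonzero dimension vector $\tau$ on a dense open subset of $D$, and $\langle\tau,\beta\rangle\le0$. The image of $\mathcal X_{\tau,\alpha}\to\mathcal X_\alpha$ is closed and irreducible, and it contains $D$. By the hypothesis of the theorem it is a proper subset. So it equals $D$.

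Since $T$ is unique, $\mathcal X_{\tau,\alpha}\to D$ is generically bijective. Hence $\langle\tau,\alpha-\tau\rangle=-1$, and $(T,A/T,B)$ is a general triple.

We have $\Delta\subset\pi_\tau(\mathcal X_\tau)$, and (3.1) gives $\dim\mathcal X_\tau=\dim R_\mu-1+\langle\tau,\beta\rangle$. This forces $\langle\tau,\beta\rangle=0$. So $\langle\,\cdot\,,\beta\rangle$ is nonnegative on all subrepresentations of $T$ and of $A/T$. By (S2), $\mathrm{Ext}(T,B)=\mathrm{Ext}(A/T,B)=0$. Then $\mathrm{Ext}(A,B)=0$, which contradicts (3.3). This proves Step 1.

Let $D^\circ\subset D$ be a dense open set on which (3.3) holds, $A$ is $\beta$-positive, and $B$ is unobstructed.

*Step 2. There are $(M,A)\in D^\circ$ and subrepresentations $0\ne K\subset A\subset U\subset M$ such that*
$$\mathrm{Ext}(A/K,U/A)=0,\qquad\langle A/K,U/A\rangle\ge\langle\alpha,\beta\rangle.\tag{3.4}$$

For each dimension vector $\eta\le\mu$, the critical values of $\pi_\eta$ form a proper closed subset $\mathrm{Crit}_\eta\subset R_\mu$. Choose a smooth dense open set $\Delta^\circ\subset\Delta$, contained in $\pi_\alpha(D^\circ)$, with two properties:

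* (i) No irreducible component of any $\mathrm{Crit}_\eta$, other than $\Delta$, meets $\Delta^\circ$.
* (ii) For all $M\in\Delta^\circ$ and all $K\subset M$, we have $\mathrm{Ann}(M,K)\subset\mathbb C\,d\delta_M$.

To obtain (ii), stratify each $\pi_\eta^{-1}(\Delta)$ by smooth varieties and apply generic smoothness. Over a dense open subset of $\Delta$, the image of $d\pi_\eta$ then contains the tangent space of $\Delta$.

For $M\in\Delta^\circ$, put $\xi=d\delta_M$. Let $K=K(M)\ne0$ be the subrepresentation generated by the images of the $\xi_e$. Let $U=U(M)$ be the largest subrepresentation killed by all the $\xi_e$. For any $(M,A)\in D^\circ$, (3.2) and (3.3) give
$$K\subset A'\subset U\qquad\text{for all }A'\in\Phi.\tag{3.5}$$

Let $\Lambda\subset R_\mu$ be the affine space of representations that preserve $K$ and $U$ and agree with $M$ on $K$ and on $M/U$. The functional $\xi$ factors through $\bigoplus_{x\to y}\mathrm{Hom}(K_x,(M/U)_y)$. It kills the tangent space to the orbit exactly when it kills the image of the standard differential
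$$\bigoplus_x\mathrm{Hom}(K_x,(M/U)_x)\longrightarrow\bigoplus_{x\to y}\mathrm{Hom}(K_x,(M/U)_y).$$
This condition depends only on the representations $K$ and $M/U$. Thus $\xi\in\mathrm{Ann}(M',K)$ for every $M'\in\Lambda$.

It follows that $\Lambda\subset\mathrm{Crit}_{\dim K}$, and so $\Lambda\subset\Delta$ by (i). For $M'\in\Lambda\cap\Delta^\circ$, property (ii) shows that $d\delta_{M'}$ is proportional to $\xi$. Hence $K(M')=K$ and $U(M')=U$.

The representation induced on $U/K$ is arbitrary as $M'$ varies in $\Lambda$. Replacing $M$ by a general point of $\Lambda$, we may therefore assume that $U/K$ is unobstructed. Now choose $A$ with $(M,A)\in D^\circ$. Then $\mathrm{Ext}(A/K,U/A)=0$, and $\mathrm{Gr}_{\alpha-\dim K}(U/K)$ has dimension $\langle A/K,U/A\rangle$. This Grassmannian contains $\Phi$ by (3.5). With (3.3), this proves (3.4).

*Step 3. The contradiction.*

Keep $M$, $A$ and $U$ fixed, put $B_1=U/A$, and choose $K\subset A$ maximal subject to (3.4) and $K\neq 0$. We claim that $A/K$ is $(\dim B_1)$-positive. Suppose that a nonzero $K'/K\subset A/K$ has $\langle K'/K,B_1\rangle\le0$. Since $\mathrm{Ext}(K'/K,B_1)=0$, we also have $\mathrm{Hom}(K'/K,B_1)=0$. Then $K'$ satisfies (3.4), contrary to maximality.

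Since $B$ is unobstructed, $\mathrm{Ext}(B_1,B/B_1)=0$. Lemma 3.1 gives $\mathrm{Ext}(A/K,B/B_1)=0$. Consequently
$$\langle A/K,\beta\rangle\ge\langle A/K,B_1\rangle\ge\langle\alpha,\beta\rangle.$$
So $\langle K,\beta\rangle\le0$. This contradicts the $\beta$-positivity of $A$ and settles Case 1.

**Case 2: the general case.**

Take $(M,A)\in\mathcal X_\alpha$ general and put $B=M/A$. Since $\mathrm{Ext}(A,B)=0$, the function $\langle\alpha,\,\cdot\,\rangle$ is nonnegative on quotients of $B$. Let $C=B/B_0$ be the largest quotient on which it vanishes, and put $\beta_0=\dim B_0$. Then $B_0$ is $\alpha$-copositive. Also $\mathrm{Ext}(B_0,C)=0$, since $B$ is unobstructed.

Let $T=T_{\beta_0}(A)$. Lemma 3.1 gives $\mathrm{Ext}(A/T,C)=0$, so $\langle T,C\rangle=-\langle A/T,C\rangle\le0$. Together with $\langle T,\beta_0\rangle\le0$, this gives $\langle T,\beta\rangle\le0$. Hence $T=0$, and $A$ is $\beta_0$-positive. By openness, Case 1 applies to the pair $(\alpha,\beta_0)$.

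Since $M$ is general, the $\beta_0$-positive subrepresentations $A'$ are dense in $\mathrm{Gr}_\alpha(M)$. For each of them, Lemma 3.1 gives $\mathrm{Ext}(A',C)=0$. As $\langle\alpha,C\rangle=0$, we get $\mathrm{Hom}(A',C)=0$. So $A'$ lies in $M_0=\ker(M\to C)$. Therefore $\mathrm{Gr}_\alpha(M)=\mathrm{Gr}_\alpha(M_0)$ as sets, and this is connected by Case 1. ∎

**Corollary 3.3.** *Let $\alpha,\beta$ be arbitrary, and let $\tau=\dim T_\beta(A)$ for general $A\in R_\alpha$. Then $\langle\tau,\alpha-\tau\rangle=0$, and $\pi_0(\mathrm{Gr}_\alpha(M))\cong\pi_0(\mathrm{Gr}_\tau(M))$ for every $M\in R_{\alpha+\beta}$.*

*Proof.* The map $\mathcal X_{\tau,\alpha}\to\mathcal X_\alpha$ is generically bijective. So $\langle\tau,\alpha-\tau\rangle=0$ by (3.1), and its fibres are connected by (Z). The fibres $\mathrm{Gr}_{\alpha-\tau}(M/T)$ of $\mathcal X_{\tau,\alpha}\to\mathcal X_\tau$ are connected by Theorem 3.2, because $A/T_\beta(A)$ is $\beta$-positive. Both maps are proper. ∎

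## 4. The core

Adding a base point at $P_1$ replaces $(d,a^1)$ by $(d+1,a^1+1)$. This changes none of $G(a|_I)$, $\rho(a|_I)$ and $N$. So from now on we assume
$$d\ge2g-1,\qquad \chi:=d+1-g\ge r+2,\qquad a^1_0\ge1.$$

Consider the quiver with a central vertex $o$ and $n$ arms
$$o\to(i,r)\to(i,r-1)\to\dots\to(i,0).$$
For a tuple $I$ of size $k$, define dimension vectors as follows.

| | at $o$ | at $(i,j)$ |
|---|---|---|
| $\mu$ | $\chi$ | $a^i_j$ |
| $\alpha$ | $r+1$ | $j$ |
| $\tau_I$ | $k$ | $\#\{l\in I_i:l<j\}$ |

Put $\beta=\mu-\alpha$. Note that $\alpha=\tau_I$ for the tuple of size $r+1$. Expanding the Euler form gives
$$\langle\tau_I,\mu-\tau_I\rangle=k(\chi-k)-\sum_i\sum_{j\in I_i}\bigl(a^i_j-\tau_I(i,j)\bigr)=\rho(a|_I)-g.\tag{4.1}$$

**Proposition 4.1.** *The core $J$ is unique. Over any algebraically closed field:*

1. *both projections $\mathcal X_\alpha\leftarrow\mathcal X_{\tau_J,\alpha}\to\mathcal X_{\tau_J}$ have connected fibres;*
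2. *the common image of $\mathcal X_\alpha$ and $\mathcal X_{\tau_J}$ in $R_\mu$ has codimension $g-\widehat\rho$.*

*Proof.* We first work over $\mathbb C$.

*Identification of the core.* A general $A\in R_\alpha$ has surjective arrows, and amounts to $n$ general complete flags in $A_o$. A subspace of $A_o$ generates a subrepresentation of dimension $\tau_I$, where $I$ records its Schubert cells for these flags. By Kleiman's transversality theorem, the tuples that occur are exactly the Horn tuples.

Let $T=T_\beta(A)$ and $c=-\langle T,\beta\rangle$. Let $T^\circ\subset T$ be generated by $T_o$, and define the Horn tuple $J$ by $\dim T^\circ=\tau_J$. The coefficient of $\tau(i,j)$ in $\langle\tau,\beta\rangle$ is $a^i_j-a^i_{j-1}-1\ge0$, where $a^i_{-1}=-1$. So $T^\circ$ also minimizes $\langle\,\cdot\,,\beta\rangle$.

Any subrepresentation of $A$ of dimension $\tau_J$ is a minimizer. It therefore lies in $T$, has central space $T_o$, and equals $T^\circ$. Thus $\mathcal X_{\tau_J,\alpha}\to\mathcal X_\alpha$ is generically bijective. It has connected fibres by (Z), and $\langle\tau_J,\alpha-\tau_J\rangle=0$.

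For any Horn tuple $I$ we have $\langle\tau_I,\alpha-\tau_I\rangle\ge0$, because $A$ is unobstructed. By (4.1),
$$\rho(a|_I)=g+\langle\tau_I,\alpha-\tau_I\rangle+\langle\tau_I,\beta\rangle\ge g-c,$$
with equality for $J$. So $\widehat\rho=g-c$.

Suppose that equality holds for $I$, and take a subrepresentation of dimension $\tau_I$ generated by its central space. It is a minimizer, so it lies in $T$. Hence $I$ has size at most $\dim T_o$, and equality forces $I=J$. This proves that $J$ is the unique core. Statement (2) for $\mathcal X_\alpha$ follows from (S1), (S2) and generic smoothness.

*The second projection.* Put $\alpha'=\alpha-\tau_J$. We must show that $\mathrm{Gr}_{\alpha'}(M')$ is connected for every $M'$ of dimension $\alpha'+\beta$. By (Z), we may take $M'$ general.

The representation $A/T^\circ$ is general of dimension $\alpha'$, and $T_\beta(A/T^\circ)=T/T^\circ$. The dimension vector $\epsilon$ of $T/T^\circ$ satisfies $\epsilon(o)=0$ and $\langle\epsilon,\beta\rangle=0$. By (S1) and (S2), $\mathrm{Gr}_{\alpha'}(M')$ is nonempty. By Corollary 3.3, it has as many components as $\mathrm{Gr}_\epsilon(M')$, and $\langle\epsilon,\alpha'+\beta-\epsilon\rangle=0$.

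So $\mathrm{Gr}_\epsilon(M')$ is finite, and each of its points $T_1$ satisfies $\mathrm{Hom}(T_1,M'/T_1)=0$. Since $\epsilon$ is supported on a union of quivers of type $A$, the space $R_\epsilon$ has a dense orbit. As $M'$ is general, any two points $T_1,T_2$ of $\mathrm{Gr}_\epsilon(M')$ belong to this orbit, so they are isomorphic. Then $\mathrm{Hom}(T_2,M'/T_1)=0$, which gives $T_2=T_1$. This completes the proof over $\mathbb C$.

*Other fields.* The three varieties are defined over $\mathbb Z$ as smooth integral schemes, and the projections are projective. So (Z) gives (1) over every field. The image of $\mathcal X_\alpha$ in the affine space $R_{\mu,\mathbb Z}$ is closed and irreducible, and it surjects onto $\operatorname{Spec}\mathbb Z$. Its fibres therefore all have the same dimension. This gives (2). ∎

## 5. Proof of Theorem A

### Setup

Write $\mathrm{Pic}=\mathrm{Pic}^d(X)$, and let $\mathcal L$ be the Poincaré bundle that is trivial along $P_1\times\mathrm{Pic}$. Pushing forward $\mathcal L$ and its restrictions gives vector bundles $E$ and $F_{ij}$ on $\mathrm{Pic}$, with fibres $H^0(L)$ and $H^0(L|_{a^i_jP_i})$.

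The bundle $E^*$ is ample, as in [FL1]. Indeed, the bundle of lines in $E$ is the symmetric product $X^{(d)}$, and $\mathcal O(1)$ is given by the divisor $P_1+X^{(d-1)}$, whose pullback to $X^d$ is ample. Each $F_{ij}$ is an iterated extension of algebraically trivial line bundles. Hence
$$H=\bigoplus_i\mathcal Hom(E,F_{ir})$$
is an iterated extension of ample bundles, so it is ample. Let $h$ be its rank, and let $s$ be the section given by restriction of sections.

A point $v\in H$, together with the surjections $F_{ij}\to F_{i,j-1}$, defines a representation $M_v$ of dimension $\mu$.

For a tuple $I$ of size $k$, let $S$ be the tautological subbundle on $\mathrm{Gr}(k,E)$. Define $Z_I\subset\mathrm{Gr}(k,E)\times_{\mathrm{Pic}}H$ by the conditions
$$\operatorname{rank}(S\xrightarrow{v}F_{ij})\le\tau_I(i,j)\qquad\text{for all }i,j.$$
The conditions with $j\in I_i$ imply the others. Let $f_I:Z_I\to H$ be the projection. By definition,
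$$(Z_I)_s=G(a|_I)\ \text{ as schemes},\qquad (Z_I)_0=\mathrm{Gr}(k,E).$$

Over $\mathrm{Gr}(k,E)$, the scheme $Z_I$ is locally trivial, with fibre a product of matrix Schubert varieties and an affine space. So $Z_I$ is irreducible, normal and Cohen–Macaulay, of dimension $h+\rho(a|_I)$ [F2]. For the tuple of size $r+1$ we write simply $f:Z\to H$.

**Lemma 5.1.** *The map $\mathrm{Gr}_{\tau_I}(M_v)\to f_I^{-1}(v)$, $T\mapsto T_o$, has connected fibres.*

*Proof.* Fix $V\in f_I^{-1}(v)$. Start with $T_{(i,0)}=0$ and choose the spaces $T_{(i,j)}$ for increasing $j$. Each must contain the image of $V$, which has dimension at most $\tau_I(i,j)$. Each must lie in the preimage of $T_{(i,j-1)}$. That preimage contains the image of $V$ and has dimension at least $\tau_I(i,j-1)+1\ge\tau_I(i,j)$. So the fibre is a tower of nonempty Grassmann bundles. ∎

**Lemma 5.2.** *We have $f(Z)=f_J(Z_J)$. This set meets every fibre of $H$ in a cone of codimension $g-\widehat\rho$.*

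*Proof.* After choosing bases, a fibre of $H$ is an affine subspace $H_0\subset R_\mu$ on which the maps $(i,j)\to(i,j-1)$ are fixed surjections. By Lemma 5.1, $f_I(Z_I)\cap H_0=\pi_{\tau_I}(\mathcal X_{\tau_I})\cap H_0$. This set is a nonempty cone.

Chains of surjections form a single open orbit, so the action map $GL_\mu\times H_0\to R_\mu$ is smooth. The preimage of $\pi_{\tau_I}(\mathcal X_{\tau_I})$ under this map is the product of $GL_\mu$ with our cone. Now apply Proposition 4.1(2). ∎

### Part (1)

Consider the projective scheme of triples $(L,T,A)$, where $L\in\mathrm{Pic}$ and $T\subset A\subset M_{s(L)}$ have dimensions $\tau_J$ and $\alpha$. It maps to $G(a)$ by $(L,A_o)$ and to $G(a|_J)$ by $(L,T_o)$. By Proposition 4.1(1) and Lemma 5.1, each map is a composite of two proper maps with connected fibres. So both maps induce bijections on connected components.

### Part (2)

Let $W$ be the normalization of an irreducible closed subvariety of $\mathrm{Pic}$ of codimension less than $\widehat\rho$. The pullback $H_W$ is ample, and $Z_W=Z\times_{\mathrm{Pic}}W$ is normal and irreducible. By Lemma 5.2, the image of $Z_W$ in $H_W$ has dimension
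$$h+\dim W-(g-\widehat\rho)>h.$$
The preimage of the zero section is a Grassmann bundle over $W$, which is connected. By Theorem B, $G(a)\times_{\mathrm{Pic}}W$ is connected. So is its image in $G(a)$.

### Part (3)

Let $\widehat\rho=0$, and let $k$ be the size of $J$. By (1) we may work with $G(a|_J)$. If $k=0$, then $g=0$ and this is a point. So assume $k\ge1$.

We use the positivity theorem of Fulton and Lazarsfeld ([FL2]; see also [F1, Theorem 12.1]): an irreducible cone of dimension $h$ in an ample bundle of rank $h$ on a projective scheme has positive intersection number with the zero section.

By Lemma 5.2, both $Z_J$ and the cone $f_J(Z_J)$ have dimension $h$. Thus $f_J$ is generically finite onto its image, and the refined intersection $s^![Z_J]$ has positive degree. In particular, $G(a|_J)$ is nonempty.

In the Stein factorization $Z_J\to Y\to H$, the first map is birational. So $\deg s^![Y]=\deg s^![Z_J]$. Also $\pi_0(Y_s)=\pi_0(G(a|_J))$. The scheme $Y_s$ is finite over $\mathrm{Pic}$, so $H$ pulls back to an ample bundle on it. The class $s^![Y]$ is the intersection, in this bundle, of the normal cone of $Y_s$ in $Y$ with the zero section. Each irreducible component of the normal cone contributes a positive integer. Therefore
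$$\#\pi_0(G(a|_J))\le\deg s^![Z_J].$$

It remains to show that this degree is $N$. Let $\lambda^i$ be the partition associated with $a^i|_{J_i}$. Write $\mathsf s_\lambda$ for the Schur polynomial, evaluated on the Chern roots of a bundle. The positive-degree Chern classes of the $F_{ij}$ are algebraically trivial. So the Kempf–Laksov formula (see [F2]) gives
$$\deg s^![Z_J]=\int_{\mathrm{Gr}(k,E)}\prod_i\mathsf s_{\lambda^i}(S^*).$$

Write $\prod_i\mathsf s_{\lambda^i}=\sum_\nu m_\nu\mathsf s_\nu$ in $k$ variables, and put $w=\chi-k$. Since $\rho(a|_J)=0$, each $\nu$ that occurs has size $g+kw$. The pushforward of $\mathsf s_\nu(S^*)$ to $\mathrm{Pic}$ is $\mathsf s_{\nu-(w^k)}(E^*)$ if $\nu_k\ge w$, and is zero otherwise [FP, §4.1].

Numerically $c(E^*)=\exp\theta$, and $\int\theta^g=g!$ [F1, Example 14.4.5]. So for a partition $\lambda$ of $g$, the degree of $\mathsf s_\lambda(E^*)$ is the number $\mathrm{SYT}(\lambda)$ of standard Young tableaux. Thus
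$$\deg s^![Z_J]=\sum_{\nu_k\ge w}m_\nu\,\mathrm{SYT}\bigl(\nu-(w^k)\bigr).\tag{5.1}$$

On the other hand, $N$ is the coefficient of $\mathsf s_{((w+g)^k)}$ in $\mathsf s_{(1^{k-1})}^{\,g}\sum_\nu m_\nu\mathsf s_\nu$. By Pieri's rule, multiplication by $\mathsf s_{(1^{k-1})}$ adds a full column and then removes one box. So $N$ equals the right side of (5.1).

### Part (4)

If $\widehat\rho<0$, then $G(a|_J)$ is empty by (K1). So $G(a)$ is empty by (1).

If $\widehat\rho=0$, then $G(a|_J)=(Z_J)_s$ is finite and reduced by (K1) and (K2). It therefore has exactly $\deg s^![Z_J]=N$ points. By (1), $G(a)$ has $N$ connected components.

It remains to prove reducedness. For $n\le2$ this is [O1, Theorem 1.2], so assume characteristic zero and $G(a)\neq\emptyset$. By (K1), $G(a)$ has pure dimension $\rho=\rho(a)$. It is locally cut out by $h$ equations in the Cohen–Macaulay variety $Z$ of dimension $h+\rho$. Hence it is Cohen–Macaulay.

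For $x\in X$, the condition of having vanishing sequence at least $(0,1,\dots,r-1,r+1)$ at $x$ is the vanishing of the determinant of $S\to\mathcal L|_{(r+1)x}$. Call its zero scheme $D_x\subset\mathrm{Gr}(r+1,E)$. The determinant is a section of a line bundle algebraically equivalent to $\det S^*$. This line bundle is ample, by the Plücker embedding and the ampleness of $\bigwedge^{r+1}E^*$.

For general points $x_1,\dots,x_\rho$, the scheme $G(a)\cap D_{x_1}\cap\dots\cap D_{x_\rho}$ is finite and reduced, by (K1) and (K2) applied with $n+\rho$ marked points. By ampleness it meets every irreducible component of $G(a)$. At each of its points, the maximal ideal of the $\rho$-dimensional local ring of $G(a)$ is generated by $\rho$ elements. So every irreducible component contains a smooth point of $G(a)$.

Thus $G(a)$ is generically reduced and Cohen–Macaulay, and hence reduced. ∎
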